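\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,cite}
\usepackage[colorlinks,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\us}{\mathrm{u}}
\newcommand{\st}{\mathrm{s}}
\DeclareMathOperator{\spectrum}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

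\title{On the Spectra of Aperiodic Schr\"odinger Operators on Strips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a Schr\"odinger operator on a strip of any width has Cantor spectrum of zero Lebesgue measure if its potential has typical values and is generated by an aperiodic subshift satisfying Boshernitzan's condition. This covers every aperiodic primitive substitution and almost every interval exchange. The same holds on the line for typical hopping of any finite range, for the potential and all of its sieves at once. The exceptional parameters lie on countably many analytic hypersurfaces, and such hypersurfaces do occur.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting and Main Results}

Let $\calA$ be a finite set, and let $T$ be the shift on $\calA^\bbZ$, given by $[T\omega](n)=\omega(n+1)$. We call $\Omega\subseteq\calA^\bbZ$ a \emph{Boshernitzan subshift} if it is minimal and aperiodic and carries an ergodic probability measure $\mu$ with
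\begin{equation}\label{eq:B}
 \limsup_{n\to\infty}\ n\cdot\min_{|w|=n}\mu[w]>0 .
\end{equation}
Here $w$ runs over the words that occur in $\Omega$, and $[w]$ is the cylinder set of $w$. Such a subshift is uniquely ergodic \cite{Bosh}. The class contains most of the standard models of one-dimensional quasicrystals: all aperiodic primitive substitutions (Fibonacci, Thue--Morse, Rudin--Shapiro, and so on), all Sturmian subshifts, and the codings of almost all circle maps and interval exchanges \cite{DL1,DL2}.

The basic spectral fact about these models is that, for $\calA\subseteq\bbR$, the operator
\[
 [H\psi](n)=\psi(n-1)+\psi(n+1)+\omega(n)\psi(n)
\]
has Cantor spectrum of zero Lebesgue measure. This was proved by S\"ut\H{o} for the Fibonacci potential \cite{Suto}, by Bellissard--Iochum--Scoppola--Testard for Sturmian potentials \cite{BIST}, by Lenz for linearly repetitive potentials \cite{Lenz}, and by Damanik--Lenz under \eqref{eq:B} \cite{DL1}. One would like to know how much of this survives a change of the model. There are versions for Jacobi matrices \cite{BP}, for periodic backgrounds \cite{DFG}, and for metric graphs built from tilings \cite{BS}. Recently, Fillman and Luna \cite{FL} considered the $\ell$-fold \emph{sieve} $\omega^{[\ell]}$, which equals $\omega(n/\ell)$ for $n\in\ell\bbZ$ and vanishes elsewhere. They found that sieving the Fibonacci potential changes the Hausdorff dimension of the spectrum but leaves it a Cantor set of zero measure, and they asked whether Cantor spectrum is stable under sieving.

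As far as we know, all of these results use that the transfer matrices are $2\times2$. One shows that the Lyapunov exponent vanishes on the spectrum, and then applies Kotani's theorem on potentials with finitely many values \cite{Kot}. This fails as soon as the chain is widened to a ladder or second neighbors interact. There are then several exponents, and only the smallest needs to vanish on the spectrum, whereas the determinism theorem of Kotani and Simon \cite{KS} requires all of them to vanish. The difficulty is real, since one channel may propagate freely while the others see the potential.

Our main result is that this happens only for exceptional parameters, for every Boshernitzan subshift and with no smallness or largeness assumption.

\begin{theorem}\label{t:strip}
Let $\Omega\subseteq\calA^\bbZ$ be a Boshernitzan subshift and $G$ a finite connected graph. For Lebesgue almost every $f:\calA\times G\to\bbR$ and every $\omega\in\Omega$, the spectrum of the operator
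\[
 [H\psi](n,i)=\psi(n-1,i)+\psi(n+1,i)+\sum_{j\sim i}\psi(n,j)+f(\omega(n),i)\psi(n,i)
\]
in $\ell^2(\bbZ\times G)$ is a Cantor set of zero Lebesgue measure.
\end{theorem}

The same method handles longer hopping on the line. Here we also obtain stability under sieving.

\begin{theorem}\label{t:range}
Let $\Omega$ be a Boshernitzan subshift over $\calA\subseteq\bbR$, and let $r\in\bbN$. For Lebesgue almost every $(t_1,\dots,t_r,\lambda)\in\bbR^{r+1}$, every $\omega\in\Omega$, and every $\ell\in\bbN$, the spectrum of the operator
\[
 [H\psi](n)=\sum_{j=1}^r t_j\big(\psi(n-j)+\psi(n+j)\big)+\lambda\,\omega^{[\ell]}(n)\psi(n)
\]
in $\ell^2(\bbZ)$ is a Cantor set of zero Lebesgue measure.
\end{theorem}

\begin{remark}\label{r:examples}\mbox{\,}
\begin{enumerate}
\item In both theorems, it follows that the density of states measure and all spectral measures are singular. We do not address whether eigenvalues occur.
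\item ``Almost every'' cannot be replaced by ``every''. If $G$ is the path $1\sim2\sim3$ and $f(\cdot,1)=f(\cdot,3)\equiv0$, then $H$ acts as the free operator on functions that are odd under the reflection of $G$. If $r=\ell=2$, $t_1=0$ and $t_2=1$, then $H$ acts as the free operator on the odd sites. In both cases the spectrum contains $[-2,2]$, whatever the subshift and the coupling.
\item The proof uses no trace map, and no palindromes or high powers in the potential.
\end{enumerate}
\end{remark}

\subsection{Results for Matrix Polynomials in the Laplacian}

Both theorems follow from one more precise statement. Fix $m,r\in\bbN$ and put $d=mr$. On sequences $u:\bbZ\to\bbC^m$, let $[Su](n)=u(n+1)$ and $\Delta=S+S^{-1}$. Let
\[
 P(x)=x^rI+x^{r-1}P_{r-1}+\dots+P_0
\]
have real symmetric $m\times m$ coefficients. We call $P$ \emph{connected} if the graph on $\{1,\dots,m\}$ that joins $i\ne j$ when the entry $P(x)_{ij}$ is not identically zero is connected. This is automatic for $m=1$. For $b=(b_0,\dots,b_{r-1})\in(\bbR^m)^r=\bbR^d$, put
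\[
 P_b(x)=P(x)+\sum_{j=0}^{r-1}x^j\diag(b_j).
\]
Let $\calA$ be a finite set of real symmetric $m\times m$ matrices. For $p=(b,\lambda)\in\bbR^{d+1}$ and $\omega\in\calA^\bbZ$, define $H_{p,\omega}$ in $\ell^2(\bbZ,\bbC^m)$ by
\begin{equation}\label{eq:H}
 [H_{p,\omega}u](n)=[P_b(\Delta)u](n)+\lambda\,\omega(n)u(n).
\end{equation}
If $\Omega$ is a Boshernitzan subshift, then $\Sigma_p=\spectrum H_{p,\omega}$ does not depend on $\omega\in\Omega$; see Proposition~\ref{p:spectrum}.

\begin{theorem}\label{t:general}
Let $P$ be connected and let $\Omega\subseteq\calA^\bbZ$ be a Boshernitzan subshift. There is a set $\calE\subseteq\bbR^{d+1}$ such that:
\begin{enumerate}
\item $\calE$ is a countable union of zero sets of real analytic functions, each defined and not identically zero on an open box. In particular, $\calE$ is meager and has measure zero.
\item For every $p\notin\calE$, $\Sigma_p$ is a Cantor set of zero Lebesgue measure.
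\end{enumerate}
\end{theorem}

\begin{remark}\mbox{\,}
\begin{enumerate}
\item It follows that for almost every $b$, only countably many couplings $\lambda$ are exceptional.
\item The second example in Remark~\ref{r:examples} shows that $\calE$ may have to contain a hyperplane other than $\{\lambda=0\}$. We do not determine $\calE$, so the theorem does not decide the question at a prescribed parameter.
\item Section~\ref{s:cocycle} carries the uniformity theorem of \cite{DL1} over to higher dimension, by the same strategy. Section~\ref{s:reflection} shows that a spectrum of positive measure forces a certain reflection coefficient to vanish identically. Comparing two potentials with a common past is Kotani's idea \cite{Kot}, and the proof of Proposition~\ref{p:reflectionless} follows Breimesser--Pearson \cite{BrP} and Remling \cite{Rem}. Kotani theory on a center bundle was developed by Ge--Jitomirskaya--You for two-dimensional centers \cite{GJY}; see also \cite{WXZ}. We need centers of any dimension and give a direct proof.
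\item The main new step is in Section~\ref{s:continuation}. The reflection coefficient is holomorphic only while certain Lyapunov exponents stay apart, so it cannot simply be continued to high energy or to weak coupling. We use the $d$ parameters $b$ to hold all the exponents fixed while $\lambda$ moves to zero, where the coefficient is explicit.
\end{enumerate}
\end{remark}

\section{Transfer Matrix Formalism}\label{s:cocycle}

Fix $P$ and $\Omega$ as in Theorem~\ref{t:general}. We allow $p=(b,\lambda)\in\bbC^{d+1}$ in \eqref{eq:H}. The energy is absorbed into the parameters: for $z\in\bbC$, we write $p-z$ for the result of subtracting $z$ from each entry of $b_0$, so that $H_{p-z,\omega}=H_{p,\omega}-z$.

Expand
\[
 P_b(\Delta)=\sum_{|j|\le r}Q_jS^j,\qquad Q_j=Q_{-j}=Q_j^\top,\quad Q_r=I,
\]
and put $Q_j=0$ for $j>r$. For a sequence $u$, let $U_n=(u(n-r),\dots,u(n+r-1))\in\bbC^{2d}$. The equation $H_{p,\omega}u=0$ is equivalent to $U_{n+1}=A_p(T^n\omega)U_n$, where $A_p(\omega)$ is invertible, is polynomial in $p$, and depends on $\omega$ only through $\omega(0)$. We write $U_n=A_p^n(\omega)U_0$ for $n\in\bbZ$, and we identify a solution $u$ with $U_0$.

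The \emph{Wronskian} is the antisymmetric bilinear form on $\bbC^{2d}$ given by
\[
 W(U_n,U_n')=\sum_{i<n\le j}\big(u(i)^\top Q_{j-i}u'(j)-u(j)^\top Q_{j-i}u'(i)\big).
\]
It does not involve $b_0$ or $\lambda$, and it is nondegenerate because $Q_r=I$. Any two sequences satisfy Green's identity
\begin{equation}\label{eq:green}
 W(U_{n+1},U'_{n+1})-W(U_n,U_n')=u(n)^\top[P_b(\Delta)u'](n)-[P_b(\Delta)u](n)^\top u'(n).
\end{equation}
Hence $A_p(\omega)$ preserves $W$, and the Lyapunov exponents $\gamma_1(p)\ge\dots\ge\gamma_{2d}(p)$ of $A_p$ with respect to $\mu$ satisfy $\gamma_{2d+1-j}=-\gamma_j$. We set $\gamma_0=+\infty$, $\Gamma_0=0$, and $\Gamma_j=\gamma_1+\dots+\gamma_j$. Each $\Gamma_j$ is plurisubharmonic, since it is the decreasing limit of $n^{-1}\int\log\|\Lambda^jA_p^n\|\,d\mu$ along $n=2^i$.

A \emph{dominated splitting} of index $j$ is a continuous invariant splitting $\bbC^{2d}=E_j^+(\omega)\oplus E_j^-(\omega)$ with $\dim E_j^+=j$ such that, for some $C,c>0$,
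\[
 \|A_p^n(\omega)v^-\|\le Ce^{-cn}\|A_p^n(\omega)v^+\|
\]
for all $\omega$, all $n\ge0$, and all unit vectors $v^\pm\in E_j^\pm(\omega)$. We use three known results.
\begin{itemize}
\item[(F)] If $B$ is a continuous linear cocycle over $\Omega$ with top exponent $\theta$, then $\log\|B^n(\omega)\|\le n\theta+o(n)$ uniformly in $\omega$ \cite[Corollary~2]{Fur}.
\item[(DL)] There are integers $l_i\to\infty$ such that, if in addition $B(\omega)$ depends only on $\omega(0)$, then $l_i^{-1}\log\|B^{l_i}(\omega)\|\to\theta$ uniformly in $\omega$. This is the characterization of \eqref{eq:B} in \cite[Section~2]{DL1}, applied to the subadditive function on words given by $\log\|B^n\|$.
\item[(BG)] If the singular values satisfy $\sigma_{j+1}(A_p^n(\omega))\le Ce^{-cn}\sigma_j(A_p^n(\omega))$ for all $\omega$ and $n\ge0$, then there is a dominated splitting of index $j$ \cite[Theorem~A]{BG}. (Apply that theorem to the underlying real cocycle. By uniqueness, the bundles are complex.)
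\end{itemize}

\begin{prop}\label{p:domination}
If $p\in\bbC^{d+1}$, $1\le j<2d$, and $\gamma_j(p)>\gamma_{j+1}(p)$, then $A_p$ has a dominated splitting of index $j$.
\end{prop}

\begin{proof}
We use a form of the avalanche principle of \cite{GS}. Let $B=\Lambda^jA_p$, $\theta=\Gamma_j$, and $\delta=\gamma_j-\gamma_{j+1}$. The top two exponents of $B$ are $\theta$ and $\theta-\delta$. By (F),
\begin{equation}\label{eq:upper}
 \log\|B^n\|\le n\theta+o(n),\qquad \log\|\Lambda^2B^n\|\le n(2\theta-\delta)+o(n),
\end{equation}
uniformly in $\omega$. Along $n=\lfloor l_i/2\rfloor$, (DL) gives $\log\|B^{2n}\|=2n\theta+o(n)$ uniformly. Together with \eqref{eq:upper}, this gives $\log\|B^n\|=n\theta+o(n)$ uniformly along the same sequence.

Fix a large $n$ in this sequence, and put $\kappa=e^{-n\delta/2}$, $\varepsilon=e^{-n\delta/10}$, and $g_s=B^n(T^{sn}\omega)$. For all $\omega$ and $s$,
\[
 \sigma_2(g_s)\le\kappa\|g_s\|,\qquad \|g_{s+1}g_s\|\ge\varepsilon\|g_{s+1}\|\,\|g_s\|.
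\]
The singular value decomposition gives $g_s=\|g_s\|(f_se_s^*+R_s)$ with unit vectors $e_s,f_s$ and $\|R_s\|\le\kappa$. Therefore $|\langle e_{s+1},f_s\rangle|\ge\varepsilon-3\kappa\ge\varepsilon/2$.

Suppose $v\neq 0$ and $|\langle e_s,v\rangle|\ge\frac\varepsilon4\|v\|$. Then $\|g_sv\|\ge\frac\varepsilon4\|g_s\|\|v\|$, and the angle between the lines through $g_sv$ and $f_s$ is $O(\kappa/\varepsilon)=o(\varepsilon)$. Thus $|\langle e_{s+1},g_sv\rangle|\ge\frac\varepsilon4\|g_sv\|$. Starting from $v=e_0$ and iterating, we obtain $\|B^{sn}(\omega)\|\ge e^{sn(\theta-\delta/5)}$ for all $s\ge1$ and all $\omega$. By \eqref{eq:upper},
\[
 \frac{\sigma_{j+1}(A_p^N)}{\sigma_j(A_p^N)}=\frac{\|\Lambda^2B^N\|}{\|B^N\|^2}\le Ce^{-N\delta/2}
\]
for all $N\ge0$, and (BG) applies.
\end{proof}

\begin{prop}\label{p:bundles}\mbox{\,}
\begin{enumerate}
\item For each $p$, $\bbC^{2d}$ is a direct sum of continuous invariant bundles, one for each distinct exponent $\gamma$. For unit vectors $v$ in the bundle of $\gamma$, we have $n^{-1}\log\|A_p^n(\omega)v\|\to\gamma$ uniformly as $n\to\pm\infty$.
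\item The functions $\gamma_j$ are continuous on $\bbC^{d+1}$.
\item On the open set $\{\gamma_j>\gamma_{j+1}\}$, the bundles $E_j^\pm$ are continuous in $(\omega,p)$ and holomorphic in $p$, and $\Gamma_j$ is pluriharmonic.
\item $E_j^+(\omega)$ depends on $\omega$ only through $(\omega(n))_{n<0}$.
\item If $v,v'$ lie in bundles whose exponents do not sum to zero, then $W(v,v')=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), intersect the splittings given by Proposition~\ref{p:domination}. Then apply (F) to the restriction of the cocycle to each resulting bundle, and to its inverse.

A dominated splitting persists under perturbation, and it depends continuously on $(\omega,p)$ and holomorphically on $p$; see \cite{Rue} and \cite[Section~6]{AJS}. Upper and lower growth bounds on a bundle can be checked at one large time, so those in (1) persist as well, with an arbitrarily small loss. This proves (2).

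Since $\Omega$ is totally disconnected, each of the bundles has a continuous frame at a given parameter. Applying the projections of the splitting at nearby parameters, we get a frame that is continuous in $(\omega,p)$ and holomorphic in $p$. In such a frame, $\Gamma_j=\int\log|\det(A_p|_{E_j^+})|\,d\mu$, which completes the proof of (3).

By (1), $E_j^+(\omega)$ is determined by the growth rates of $A_p^{-n}(\omega)v$ as $n\to+\infty$, which gives (4). Finally, (5) follows from (1) and the invariance of $W$.
\end{proof}

\begin{prop}\label{p:spectrum}
For $p\in\bbR^{d+1}$ and every $\omega\in\Omega$,
\[
 \spectrum H_{p,\omega}=\{z\in\bbC:\gamma_d(p-z)=0\}.
\]
This set has no isolated points.
\end{prop}

\begin{proof}
If $\gamma_d(p-z)>0$, then the cocycle is uniformly hyperbolic by Proposition~\ref{p:bundles}. Variation of constants then gives a bounded inverse of $H_{p,\omega}-z$.

If $\gamma_d(p-z)=0$, there is a nonzero solution $u$ that grows subexponentially in both directions. With $s_N=\sum_{|n|\le N}\|u(n)\|^2$, we have $\liminf_N s_{N+r}/s_{N-r}=1$. Hence suitable truncations of $u$ form a Weyl sequence.

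The last claim is Pastur's argument \cite{Pas}. At an isolated point of $\Sigma_p$, the spectral projection $\Pi_\omega$ would satisfy $1\le\tr\Pi_\omega\le2d$ for every $\omega$. By shift invariance, however, $\int\tr\Pi_\omega\,d\mu$ is either $0$ or $\infty$.
\end{proof}

\section{Reflection in the Center Bundle}\label{s:reflection}

For $1\le k\le d$, consider the open set
\[
 \calD_k=\{p\in\bbC^{d+1}:\gamma_{d-k}(p)>\gamma_{d-k+1}(p),\ \gamma_d(p)>0\}.
\]
For $p\in\calD_k$, the cocycle has a dominated splitting
\begin{equation}\label{eq:splitting}
 \bbC^{2d}=E^{\us}\oplus F^{\us}\oplus F^{\st}\oplus E^{\st}
\end{equation}
into bundles of dimensions $d-k,k,k,d-k$, listed in order of decreasing exponents. Thus $F^{\st}$ consists of slowly decaying solutions, with exponents $-\gamma_d,\dots,-\gamma_{d-k+1}$.

Since $\Omega$ is infinite, it contains arbitrarily long words with two different extensions to the right. By compactness, there are $\omega_1,\omega_2\in\Omega$ with
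\begin{equation}\label{eq:pair}
 \omega_1(n)=\omega_2(n)\ \text{ for } n<0,\qquad \omega_1(0)\ne\omega_2(0).
\end{equation}
Fix such a pair. For $p\in\calD_k$ and solutions $u_i\in F^{\st}(\omega_i,p)$, define the \emph{reflection coefficient}
\begin{equation}\label{eq:R}
 \calR_p(u_1,u_2)=\sum_{n\ge0}u_1(n)^\top\big(\omega_1(n)-\omega_2(n)\big)u_2(n).
\end{equation}
In local holomorphic frames, the series converges locally uniformly in $p$. Therefore
\[
 \calN_k=\{p\in\calD_k:\calR_p\equiv0\}
\]
is a complex analytic subset of $\calD_k$. Summing \eqref{eq:green} over $n\ge0$ gives
\begin{equation}\label{eq:RW}
 \lambda\,\calR_p(u_1,u_2)=-W\big((U_1)_0,(U_2)_0\big).
\end{equation}

The goal of this section is the following result.

\begin{theorem}\label{t:noreflection}
Let $p=(b,\lambda)\in\bbR^{d+1}$ with $\lambda\ne0$, and suppose $\Sigma_p$ has positive Lebesgue measure. Then there is $k$ such that $p-z\in\calN_k$ for all $z$ in a nonempty open subset of $\bbC$.
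\end{theorem}

Fix such a $p$ for the rest of the section, and write $A_z$ and $\gamma_j(z)$ for $A_{p-z}$ and $\gamma_j(p-z)$. The \emph{current} $J(U)=\frac i2W(\overline U,U)$ is a Hermitian form on $\bbC^{2d}$. By \eqref{eq:green}, every solution at energy $z$ satisfies
\begin{equation}\label{eq:current}
 J(U_{n+1})=J(U_n)-(\im z)\,\|u(n)\|^2 .
\end{equation}
We call a subspace positive if $J$ is positive definite on it, and similarly for negative.

At each point of $\Sigma_p$, an even and positive number of exponents vanish. Choose $k$ so that the set of energies with exactly $2k$ vanishing exponents has positive measure, and let $E_0$ be a point of this set that is a density point. Let $D$ be a small disk centered at $E_0$ such that $\gamma_{d-k}>\gamma_{d-k+1}$ on $\overline D$, and put
\[
 D_\pm=\{z\in D:\pm\im z>0\},\qquad \calZ=\{E\in D\cap\bbR:\gamma_{d-k+1}(E)=0\}.
\]
Then $\calZ$ has positive measure. Near $\overline D$, we have a holomorphic splitting $E^{\us}\oplus F\oplus E^{\st}$ with a $2k$-dimensional \emph{center bundle} $F(\omega,z)$. For $z\in D_\pm$, Proposition~\ref{p:spectrum} gives $p-z\in\calD_k$, and $F=F^{\us}\oplus F^{\st}$ as in \eqref{eq:splitting}. Summing \eqref{eq:current} over half-lines shows that $F^{\st}$ is positive for $z\in D_+$, while $F^{\us}$ is positive and $F^{\st}$ is negative for $z\in D_-$.

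We next put these subspaces into a bounded chart. By Proposition~\ref{p:bundles}(5), $W$ is nondegenerate on $F(\omega,E_0)$. This space is invariant under complex conjugation, and $J(\overline U)=-J(U)$. So $J$ is nondegenerate on it, with signature $(k,k)$. As $\Omega$ is totally disconnected, we can choose a frame of $F(\omega,E_0)$, continuous in $\omega$, in which $J=\diag(I_k,-I_k)$. Extend the frame holomorphically in $z$, as in the proof of Proposition~\ref{p:bundles}, and shrink $D$ so that the matrix of $J$ stays within $1/10$ of $\diag(I_k,-I_k)$. Then every $k$-plane in $F(\omega,z)$ on which $J\ge0$ is the graph of a $k\times k$ matrix of norm at most $2$.

Let $M(\omega,z)$ be the matrix whose graph is $F^{\st}(\omega,z)$ for $z\in D_+$ and $F^{\us}(\omega,z)$ for $z\in D_-$. It is bounded, continuous in $\omega$, and holomorphic in $z$. For each $\omega$, the boundary values $M(\omega,E\pm i0)$ exist for almost every $E\in D\cap\bbR$.

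\begin{prop}\label{p:positive}
There is $\omega_0\in\Omega$ such that the graph of $M(\omega_0,E+i0)$ is positive for almost every $E\in\calZ$.
\end{prop}

\begin{proof}
The function $\Gamma=\Gamma_d-\Gamma_{d-k}$ is subharmonic near $\overline D$, is harmonic off the real axis, and vanishes on $\calZ$. So on $D$,
\[
 \Gamma(z)=\int\log|z-t|\,d\nu(t)+h(z),
\]
where $h$ is harmonic and $\nu$ is a finite measure with compact support in $\bbR$. For almost every $E\in\calZ$, we have $\nu([E-t,E+t])\le C_Et$ for all $t>0$. For such $E$,
\begin{equation}\label{eq:linear}
 \Gamma(E+i\varepsilon)=\frac12\int\log\Big(1+\frac{\varepsilon^2}{(E-t)^2}\Big)d\nu(t)+h(E+i\varepsilon)-h(E)=O(\varepsilon).
\end{equation}

Let $z=E+i\varepsilon\in D_+$. On the solution space $F^{\st}(\omega,z)$, consider the positive definite forms $J_n(u)=J(U_n)$. The function $\varphi(\omega)=\log(\det J_0/\det J_1)$ is independent of the basis and continuous, and its Birkhoff sums are $\log(\det J_0/\det J_n)$. For fixed $z$, the form $J$ is uniformly comparable to $\|\cdot\|^2$ on $F^{\st}$. Hence these sums equal $2n\Gamma(z)+o(n)$, and $\int\varphi\,d\mu=2\Gamma(z)$.

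Put
\[
 \rho(\omega,z)=\max\big\{\|U\|^2/J(U):0\ne U\in F^{\st}(\omega,z)\big\}.
\]
By \eqref{eq:current}, $J_{-r}(u)=J_r(u)+\varepsilon\|U_0\|^2$ and $0<J_r\le J_0$. Thus $\det J_{-r}/\det J_r\ge1+\varepsilon\rho$, and
\[
 \int\frac{\log(1+\varepsilon\rho(\omega,E+i\varepsilon))}{\varepsilon}\,d\mu(\omega)\le\frac{4r\,\Gamma(E+i\varepsilon)}{\varepsilon}.
\]
The right side is bounded by \eqref{eq:linear}. The integrand tends to infinity along $\varepsilon=1/j$ if $\rho$ does. So Fatou's lemma gives $\liminf_j\rho(\omega,E+i/j)<\infty$ for $\mu$-almost every $\omega$. If $M(\omega,E+i0)$ exists for such an $\omega$, then its graph is positive. Fubini's theorem now provides $\omega_0$.
\end{proof}

The sequences $\omega_1$ and $\omega_2$ need not be typical for $\mu$, so it is important that the next result holds for every $\omega$.

\begin{prop}\label{p:reflectionless}
For every $\omega\in\Omega$, we have $M(\omega,E+i0)=M(\omega,E-i0)$ for almost every $E\in\calZ$.
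\end{prop}

\begin{proof}
Fix $\omega$ and $\eta\in(0,1)$. By minimality, choose $n_j\to+\infty$ with $T^{n_j}\omega_0\to\omega$.

Let $E\in\calZ$ be such that the graph $L(E)$ of $M(\omega_0,E+i0)$ is positive. Its $J$-orthogonal complement $L(E)^\perp$ in $F(\omega_0,E)$ is negative. Say that a $k$-plane is \emph{$\eta$-close} to $L(E)$ if it is the graph of a linear map $X:L(E)\to L(E)^\perp$ with $-J(XU)\le\eta^2J(U)$ for all $U\in L(E)$. These planes are positive and form a neighborhood of $L(E)$. Hence there are a matrix $Y$ with entries in $\bbQ+i\bbQ$, and a disk $D'\subseteq D$ containing $E$ with center and radius in $\bbQ$, such that
\begin{itemize}
\item the graph of $Y$ in $F(\omega_0,z)$ is positive for all $z\in D'$;
\item the graph of $Y$ in $F(\omega_0,E)$ is $\eta$-close to $L(E)$.
\end{itemize}
There are countably many pairs $(Y,D')$. Fix one, and let $\calZ'$ be the set of energies $E$ for which it has these properties.

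For $z\in D'$ with $\im z\le0$, \eqref{eq:current} shows that $A_z^n(\omega_0)$ maps the graph of $Y$ to a positive plane for every $n\ge0$. This plane is the graph of a matrix $Y_n(z)$, which is holomorphic in $z$ and has norm at most $2$. We claim that
\begin{equation}\label{eq:close}
 \|Y_n(E)-M(T^n\omega_0,E+i0)\|\le4\eta\qquad\text{for } E\in\calZ',\ n\ge0.
\end{equation}
Indeed, let $X$ be as above. The graph of $tX$ is positive for complex $|t|<1/\eta$, and $A_E^n(\omega_0)$ preserves $J$. The images of these graphs are therefore given by a holomorphic matrix function of $t$ of norm at most $2$. Its value at $t=1$ is $Y_n(E)$. By the invariance of $F^{\st}$, its value at $t=0$ is $M(T^n\omega_0,E+i0)$. The Schwarz lemma gives \eqref{eq:close}.

If $z\in D'\cap D_-$, then $F^{\st}(\omega_0,z)$ is negative, and so it is transverse to the graph of $Y$. By domination, $Y_n(z)-M(T^n\omega_0,z)\to0$. Consequently,
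\[
 Y_{n_j}\to M(\omega,\cdot)\ \text{ on } D'\cap D_-,\qquad M(T^{n_j}\omega_0,\cdot)\to M(\omega,\cdot)\ \text{ on } D'\cap D_+.
\]
When uniformly bounded holomorphic functions on a half-disk converge pointwise, their boundary values converge weak-$*$ in $L^\infty$ of the diameter. Passing to the limit in \eqref{eq:close}, we get
\[
 \|M(\omega,E-i0)-M(\omega,E+i0)\|\le4\eta
\]
almost everywhere on $\calZ'$. The sets $\calZ'$ cover almost all of $\calZ$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:noreflection}}]
By \eqref{eq:pair} and Proposition~\ref{p:bundles}(4), the spaces $E^{\us}$ and $E^{\us}\oplus F$ are the same for $\omega_1$ and $\omega_2$. Projection along $E^{\us}$ therefore defines an isomorphism
\[
 K(z):F(\omega_1,z)\to F(\omega_2,z),
\]
which is holomorphic near $\overline D$. Let $K_{ij}(z)$ be its $k\times k$ blocks in our frames, and abbreviate $M_i=M(\omega_i,\cdot)$. Then $K$ maps the graph of $M_1$ to the graph of $M_2$ exactly when
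\[
 \Phi:=K_{21}+K_{22}M_1-M_2(K_{11}+K_{12}M_1)
\]
vanishes. The function $\Phi$ is bounded and holomorphic on $D_+\cup D_-$.

For $z\in D_-$, the space $E^{\us}\oplus F^{\us}$ is also the same for $\omega_1$ and $\omega_2$. So $\Phi=0$ on $D_-$. By Proposition~\ref{p:reflectionless}, $\Phi(E+i0)=0$ for almost every $E\in\calZ$. A bounded holomorphic function whose boundary values vanish on a set of positive measure is zero, so $\Phi=0$ on $D_+$.

For $z\in D_+$, this says that $F^{\st}(\omega_1,z)\subseteq E^{\us}(\omega_2,z)\oplus F^{\st}(\omega_2,z)$. By Proposition~\ref{p:bundles}(5), both summands are $W$-orthogonal to $F^{\st}(\omega_2,z)$. Since $\lambda\ne0$, \eqref{eq:RW} gives $p-z\in\calN_k$ for all $z\in D_+$.
\end{proof}

\section{Continuation to Zero Coupling and Consequences}\label{s:continuation}

It remains to show that $\calN_k$ has empty interior. The set $\calD_k$ may have many components, and $\calR_p$ is not defined on their boundaries. We will show that each component meets the hyperplane $\{\lambda=0\}$. The first step is a compactness property.

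\begin{prop}\label{p:proper}
For every $R>0$, the set $\{(b,\lambda)\in\bbC^{d+1}:|\lambda|\le R,\ \gamma_1(b,\lambda)\le R\}$ is bounded.
\end{prop}

\begin{proof}
Let $p=(b,\lambda)$ be in this set, and fix $\omega\in\Omega$. For $\rho\ge4$, let $\ell^2_\rho$ be the space of sequences with norm $(\sum_n\rho^{-2n}\|u(n)\|^2)^{1/2}$. On this space $S/\rho$ is unitary. Hence $\Delta$ is normal, with spectrum contained in $\{x:\rho-1\le|x|\le\rho+1\}$.

Write $H_{p,\omega}=H'+H''$, where $H'=\diag(\pi_1(\Delta),\dots,\pi_m(\Delta))$ and the $\pi_i$ are the diagonal entries of $P_b$. The off-diagonal entries of $P_b$ have degree less than $r$ and do not depend on $b$. So we can fix $\rho_0\ge\max(4,2e^R)$, independent of $p$, such that $\|H''\|\le\frac12(\rho/4)^r$ on $\ell^2_\rho$ for all $\rho\ge\rho_0$.

The $\pi_i$ are monic and have $d$ roots in total. Among the $d+1$ numbers $\rho=4^s\rho_0$ with $0\le s\le d$, there is thus one for which no root lies in $\{\rho/2<|x|<2\rho\}$. For this $\rho$, we have $|\pi_i|\ge(\rho/4)^r$ on the spectrum of $\Delta$. It follows that $H_{p,\omega}$ is invertible on $\ell^2_\rho$, with inverse of norm at most $2$.

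Let $g$ be the $m\times m$ matrix solution of $H_{p,\omega}g=\delta_0I$ with $g(n)=0$ for $n<r$. Then $g(r)=I$. Since $\gamma_1\le R<\log\rho$, the columns of $g$ belong to $\ell^2_\rho$. Hence $\|g(n)\|\le2\rho^n\le2(4^d\rho_0)^n$ for $n\ge0$. For $1\le j\le r$, the equation at the site $j$ reads
\[
 Q_{r-j}=-\sum_{i=r-j+1}^{r}Q_i\,g(j+i)-\lambda\,\omega(j)g(j).
\]
This bounds $Q_{r-1},\dots,Q_0$ in turn, independently of $p$, and hence it bounds $b$.
\end{proof}

\begin{theorem}\label{t:components}
For $1\le k\le d$, every connected component of $\calD_k$ meets $\{\lambda=0\}$.
\end{theorem}

\begin{proof}
Suppose that a component $\calO$ does not. Choose $p^0=(b^0,\lambda^0)\in\calO$ at which the number $s$ of distinct values among $\gamma_1,\dots,\gamma_d$ is maximal over $\calO$. Put
\[
 \mathcal K=\{(b,\lambda)\in\calO:|\lambda|\le2|\lambda^0|,\ \gamma_j(b,\lambda)=\gamma_j(p^0)\text{ for all } j\}.
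\]
This set is bounded by Proposition~\ref{p:proper}. By continuity, a limit point of $\mathcal K$ has the same exponents as $p^0$. It therefore lies in $\calD_k$, and hence in $\calO$. So $\mathcal K$ is compact, and $\lambda\ne0$ on $\mathcal K$.

Choose $\eta>0$ with $\eta\|b\|^2<\frac34|\lambda^0|^{-2}$ on $\mathcal K$, and let $p^*=(b^*,\lambda^*)$ maximize
\[
 \Psi(b,\lambda)=|\lambda|^{-2}+\eta\|b\|^2
\]
over $\mathcal K$. At points of $\mathcal K$ with $|\lambda|=2|\lambda^0|$, we have $\Psi<|\lambda^0|^{-2}\le\Psi(p^0)$. Thus $|\lambda^*|<2|\lambda^0|$.

The gaps between the exponents at $p^*$ persist nearby, including the gap between $\gamma_d$ and $\gamma_{d+1}=-\gamma_d$. By the maximality of $s$, no new gap opens. Near $p^*$, each of the $s$ distinct positive exponents is therefore of the form $(\Gamma_j-\Gamma_i)/(j-i)$, where $i<j$ are consecutive among $0$ and the indices of the gaps. By Proposition~\ref{p:bundles}(3), these $s$ functions are the real parts of holomorphic functions $\phi_1,\dots,\phi_s$.

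The analytic set
\[
 \{p:\phi_i(p)=\phi_i(p^*)\text{ for } 1\le i\le s\}
\]
has dimension at least $d+1-s\ge1$ at $p^*$, and near $p^*$ it is contained in $\mathcal K$. So there is a nonconstant holomorphic map $t\mapsto(b(t),\lambda(t))\in\mathcal K$ on a disk, taking $0$ to $p^*$. The norm of the nonconstant holomorphic map
\[
 t\mapsto\big(1/\lambda(t),\sqrt\eta\,b(t)\big)
\]
then attains its maximum at $t=0$. This contradicts the maximum principle.
\end{proof}

At zero coupling the reflection coefficient is a power series, and we can check directly that it does not vanish identically. This is the only place where we use that $P$ is connected.

\begin{prop}\label{p:free}
For any $b_1,\dots,b_{r-1}\in\bbC^m$, the set of $b_0\in\bbC^m$ with $(b,0)\in\calN_k$ has Lebesgue measure zero.
\end{prop}

\begin{proof}
Let $(b,0)\in\calN_k$. The cocycle is constant, so $F^{\st}$ is independent of $\omega$ and contains an eigenvector of the transfer matrix. The corresponding solution is $u(n)=\zeta^nx$, with $0<|\zeta|<1$ and $x\in\bbC^m\setminus\{0\}$. The eigenvalue equation and the identity $\calR_{(b,0)}(u,u)=0$ read
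\begin{equation}\label{eq:free}
 P_b(\zeta+\zeta^{-1})x=0,\qquad x^\top w(\zeta^2)x=0,
\end{equation}
where
\[
 w(t)=\sum_{n\ge0}\big(\omega_1(n)-\omega_2(n)\big)t^n .
\]
By \eqref{eq:pair}, $w(0)$ is a nonzero symmetric matrix.

Let $\mathcal I=\{i:x_i\ne0\}$, and normalize the first nonzero entry of $x$ to be $1$. For fixed $\mathcal I$, the pairs $(\zeta,x)$ of this form make up a connected complex manifold of dimension $|\mathcal I|$. We claim that \eqref{eq:free} confines $(\zeta,x)$ to a proper analytic subset that does not depend on $b_0$. If $\mathcal I=\{1,\dots,m\}$, this follows from the second equation. Otherwise, choose $i\notin\mathcal I$ adjacent to $\mathcal I$ in the graph of $P$. The $i$th row of the first equation is
\[
 \sum_{j\in\mathcal I}P(\zeta+\zeta^{-1})_{ij}\,x_j=0,
\]
which does not hold identically. This proves the claim.

For $i\in\mathcal I$, the $i$th row of the first equation expresses the $i$th entry of $b_0$ as a holomorphic function of $(\zeta,x)$. The other $m-|\mathcal I|$ entries are unconstrained. So $b_0$ lies in a holomorphic image of an analytic set of dimension at most $(|\mathcal I|-1)+(m-|\mathcal I|)=m-1$. Such an image has measure zero in $\bbC^m$, and there are finitely many choices of $\mathcal I$.
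\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[{\bf Proof of Theorem~\ref{t:general}}]
If $\calN_k$ had an interior point, then by the identity theorem it would contain a component of $\calD_k$. By Theorem~\ref{t:components}, it would then contain a nonempty relatively open subset of $\{\lambda=0\}$, contrary to Proposition~\ref{p:free}. So $\calN_k$ has empty interior.

It follows that $\{(p,z):p-z\in\calN_k\}$ is an analytic subset, with empty interior, of the open set $\{(p,z):p-z\in\calD_k\}\subseteq\bbC^{d+1}\times\bbC$. Cover this open set by countably many polydisks $B'\times B''$, each carrying a holomorphic function $g\not\equiv0$ that vanishes on the analytic subset. For each polydisk, choose $z_0\in B''$ with $g(\cdot,z_0)\not\equiv0$. If $B'\cap\bbR^{d+1}$ is nonempty, it is an open box, on which $|g(\cdot,z_0)|^2$ is real analytic and not identically zero. Let $\calE$ be the union of $\{\lambda=0\}$ and the zero sets of these functions, over all $k$ and all the polydisks. Then (1) holds.

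Suppose that $p\in\bbR^{d+1}$, $\lambda\ne0$, and $\Sigma_p$ has positive measure. By Theorem~\ref{t:noreflection}, one of the polydisks has $p\in B'$ and $g(p,\cdot)=0$ on a nonempty open subset of $B''$. Then $g(p,z_0)=0$, so $p\in\calE$.

Hence $\Sigma_p$ has measure zero for every $p\notin\calE$. It is compact, and it has no isolated points by Proposition~\ref{p:spectrum}, so it is a Cantor set.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:strip}}]
Take $m=|G|$, $r=1$, and $P(x)=xI+P_0$, where $P_0$ is the adjacency matrix of $G$. Let $\mathcal B$ be the set of $f$ for which the conclusion fails. By Proposition~\ref{p:spectrum}, for almost every $f$ failure means that the spectrum has positive measure. The measure of the spectrum is upper semicontinuous in $f$, so $\mathcal B$ is Lebesgue measurable.

For almost every $f$, the map $a\mapsto\diag f(a,\cdot)$ is injective, and it identifies $\Omega$ with a Boshernitzan subshift over an alphabet of matrices. Theorem~\ref{t:general} then shows that the function $(a,i)\mapsto\lambda f(a,i)+b(i)$ lies outside $\mathcal B$ for almost every $(b,\lambda)$. By Fubini's theorem, there is $(b,\lambda)$ with $\lambda\ne0$ such that $\lambda f+b\notin\mathcal B$ for almost every $f$. Since $f\mapsto\lambda f+b$ is an affine bijection, $\mathcal B$ has measure zero.
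\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{t:range}}]
Fix $\ell$, and let $\Omega^{[\ell]}$ be the set of all shifts of the sequences $\omega^{[\ell]}$ with $\omega\in\Omega$. This subshift is a factor of the suspension of $\Omega$ with constant height $\ell$, so it is minimal. If $\omega^{[\ell]}$ had period $q$, then so would $\omega$; hence $\Omega^{[\ell]}$ is aperiodic. For the measure induced by $\mu$, every cylinder of length $\ell n$ in $\Omega^{[\ell]}$ has measure at least $\ell^{-1}\min_{|w|=n}\mu[w]$. Thus $\Omega^{[\ell]}$ is a Boshernitzan subshift.

Apply Theorem~\ref{t:general} to $\Omega^{[\ell]}$ with $m=1$ and $P(x)=x^r$. As $b$ ranges over $\bbR^r$, the operator $P_b(\Delta)$ ranges over
\[
 S^r+S^{-r}+\sum_{j=1}^{r-1}t_j(S^j+S^{-j})+t_0,
\]
and $b\mapsto(t_0,\dots,t_{r-1})$ is an affine bijection. Adding a constant to the operator, or multiplying it by $t_r\ne0$, does not affect the conclusion. This proves the theorem for one $\ell$. We finish by taking the union of the exceptional sets over $\ell\in\bbN$.
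\end{proof}

\end{document}
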